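\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{Prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pH}{{}^{p}\!H}
\newcommand{\ptau}{{}^{p}\tau}
\newcommand{\id}{\textnormal{id}}
\newcommand{\can}{\textnormal{can}}
\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\Ext}{\textnormal{Ext}}
\newcommand{\sHom}{\mathcal{H}\textnormal{om}}
\newcommand{\Ch}{\textnormal{Ch}}
\newcommand{\Coh}{\textnormal{Coh}}
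\newcommand{\Cone}{\textnormal{Cone}}

\title[D\'evissage for Hermitian $K$-theory without localization]{D\'evissage for Hermitian $K$-theory of schemes with involution, without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 19G38; Secondary: 19G12}

\begin{document}

\begin{abstract}
We give a short proof of Xie's d\'evissage theorem for the Hermitian $K$-theory of Noetherian schemes with involution. The original proof uses localization sequences to reduce to local rings. We work instead in the heart of the middle perverse $t$-structure, where repeated sublagrangian reduction moves a form supported on a closed subscheme onto that subscheme. The dualizing complex need not be minimal.
\end{abstract}

\maketitle

\section{Introduction}

Quillen's d\'evissage theorem \cite{Qui73} identifies the $K$-theory of coherent sheaves on a closed subscheme $Z\subset X$ with that of coherent sheaves on $X$ supported in $Z$. Its counterpart for Witt groups of abelian categories with duality goes back to Quebbemann, Scharlau and Schulte \cite{QSS79}. It rests on a simple idea: a form that is too large contains a totally isotropic subobject $S$, and it can be replaced by $S^\perp/S$. This idea does not apply directly to a scheme of positive dimension, because the Grothendieck dual of a coherent sheaf is a complex.

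Gille \cite{Gil02}, \cite{Gil07}, building on Balmer--Walter \cite{BW02}, got around this by reducing to modules of finite length over local rings. Xie \cite{Xie20} extended the method to schemes with involution and to the Grothendieck--Witt spectra of Schlichting \cite{Sch17}. His statement uses the following transfer, which generalizes that of \cite{Gil03}. We construct it in Theorem \ref{thm:transfer}. All schemes in this paper are Noetherian $\Z[\frac12]$-schemes.

\begin{theo}[{\cite[Theorem 3.1]{Xie20}}]
Let $\pi:(Z,\sigma_Z)\to(X,\sigma_X)$ be a finite equivariant morphism, and let $(I,\sigma_I)$ be a dualizing complex with involution on $X$. For each $i\in\Z$, the functor $\pi_*$ gives a map of spectra
\[ T_{Z/X}: GW^{[i]}(Z,\sigma_Z,(\pi^\flat I,\sigma_{\pi^\flat I}))\longrightarrow GW^{[i]}(X,\sigma_X,(I,\sigma_I)). \]
\end{theo}

Our purpose is to give a simpler proof of the main theorem of \cite{Xie20}, on which the computation for $\mathbb P^1$ and the equivariant $\mathbb A^1$-invariance in that paper are based. It is proved in Theorem \ref{thm:devissage}.

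\begin{theo}[{D\'evissage, \cite[Theorem 5.1]{Xie20}}]\label{thm:main}
If moreover $\pi$ is a closed immersion, then the transfer with supports
\[ D_{Z/X}: GW^{[i]}(Z,\sigma_Z,(\pi^\flat I,\sigma_{\pi^\flat I}))\longrightarrow GW^{[i]}_Z(X,\sigma_X,(I,\sigma_I)) \]
is an equivalence for every $i\in\Z$.
\end{theo}

In \cite{Xie20} the complex $I$ is assumed to be minimal, which we do not need. The version for regular schemes and line bundles is deduced in Theorem \ref{thm:regular}. For regular schemes with trivial involution, Calm\`es, Harpaz and Nardin \cite[Theorem 5.2.1]{CHN24} prove d\'evissage without inverting $2$, again by a reduction to local rings. We do not treat that generality.

As in \cite{Xie20}, Karoubi induction and Quillen's theorem reduce Theorem \ref{thm:main} to Witt groups. For these, the proof in \cite{Xie20} combines five ingredients:
\begin{itemize}
\item[-] Balmer's localization sequence;
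\item[-] the description of the quotients of the codimension filtration by local rings;
\item[-] additivity, to discard the points moved by the involution;
\item[-] the computation of the derived Witt groups of an abelian category \cite{BW02};
\item[-] d\'evissage for modules of finite length \cite{QSS79}.
\end{itemize}
Our proof for Witt groups uses none of them. We carry out the reduction to $S^\perp/S$ on $X$ itself, with coherent sheaves replaced by perverse coherent sheaves of middle perversity. The duality moves these by at most one degree, and a second reduction removes the error. A single induction (Lemma \ref{lem:key}) then gives both surjectivity and injectivity. From the theory of Witt groups we need only the three foundational facts in Section \ref{sec:forms}.

The two tools are not new, and we prove what we need of both. The $t$-structure is due to Deligne and Bezrukavnikov, and our existence proof adapts that of \cite[Theorem 3.10]{AB10}. Its self-duality up to half a step is studied by Kashiwara \cite{Kas16}. The reduction step is Ranicki's algebraic surgery \cite[Section 4]{Ran80}; see also \cite{Bal00}. Surgery along the truncations of a $t$-structure appears in \cite{You97}, \cite{BW02} and \cite{CDH20}, and Witt groups of constructible perverse sheaves are studied in \cite{SW18}. What we add is the combination of these tools in Lemma \ref{lem:key}.

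\section{Notations and prerequisites}

We write $\cH^j$ for cohomology sheaves, and $\tau_{\le a}$, $\tau_{>a}$ for the ordinary truncations of a complex.

\subsection{Dualizing complexes with involution}
Let $(X,\sigma)$ be a scheme with involution. By a \emph{dualizing complex with involution} we mean a bounded complex $I$ of injective quasi-coherent modules which is dualizing in the sense of \cite[V.2]{Ha66}, together with an isomorphism of complexes $\sigma_I:I\to\sigma_*I$ satisfying $\sigma_*(\sigma_I)\sigma_I=\id$.

We recall the following from \cite[V.7 and VI.1]{Ha66}. For $x\in X$, the group $\Ext^j_{\SO_{X,x}}(k(x),I_x)$ is non-zero for exactly one integer $j=\mu(x)$. The \emph{codimension function} $\mu$ is bounded and increases under specialization. The complex $I$ is quasi-isomorphic to a bounded complex $E$ of injective $\SO_X$-modules, where $E^j$ is the sum of the injective hulls of the residue fields $k(x)$ with $\mu(x)=j$. In particular,
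\begin{align}
&E^j_x=0 &&\text{if } j>\mu(x),\label{eq:mu1}\\
&\Hom(\mathcal F,E^j)=0 &&\text{if $\mathcal F_x=0$ for all $x$ with $\mu(x)=j$.}\label{eq:mu2}
\end{align}
The isomorphism $\sigma_I$ shows that $\mu\circ\sigma=\mu$. The codimension function of $I[1]$ is $\mu-1$.

\subsection{Setup for Hermitian $K$-theory}
Let $\Ch^b_c(X)$ be the dg category of bounded complexes of $\SO_X$-modules with coherent cohomology whose terms have no higher cohomology on affine open subsets. Quasi-coherent modules and flasque modules are both allowed as terms. Since $\sHom(-,I^j)$ takes flasque values, we have a duality
\[ M^\#:=\sHom_{\SO_X}(\sigma_*M,I) \]
on $\Ch^b_c(X)$. A chain map $g:M\to N^\#$ is the same as a pairing $b:M\otimes\sigma_*N\to I$. Its \emph{transpose} $g^t:N\to M^\#$ corresponds to the pairing
\begin{equation}\label{eq:transpose}
(n,m)\longmapsto(-1)^{|m||n|}\sigma_I\big(b(m,n)\big).
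\end{equation}
The double dual identification is the quasi-isomorphism $\can_M=(\id_{M^\#})^t:M\to M^{\#\#}$, and $g^t=g^\#\can_N$.

Inverting quasi-isomorphisms in $\Ch^b_c(X)$ gives the bounded derived category $\D^b_c(X)$ of complexes with coherent cohomology, since $M\to M^{\#\#}$ is a bounded flasque resolution of any bounded complex of this kind. A subscript $Z$ indicates cohomology supported in an invariant closed subscheme $Z$. Omitting the involutions from the notation, we write $GW^{[i]}_Z(X,I)$ for the Grothendieck--Witt spectra \cite{Sch17} of $(\Ch^b_{c,Z}(X),\textnormal{quis},\#,\can)$, and $W^i_Z(X,I)=W^0_Z(X,I[i])$ for the Witt groups \cite{Bal00} of $\D^b_{c,Z}(X)$.

\begin{remark}
In \cite{Xie20} the terms of a complex are quasi-coherent. We allow more terms only because the dual of a quasi-coherent module need not be quasi-coherent. The derived category and its duality are unchanged \cite[II.7.19]{Ha66}, and a dg form functor inducing an equivalence of derived categories induces an equivalence on $GW^{[i]}$ \cite[Theorem 6.5]{Sch17}.
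\end{remark}

\subsection{Forms and their boundaries}\label{sec:forms}
A \emph{form} is a morphism $u:P\to P^\#$ in $\D^b_{c,Z}(X)$ with $u^t=u$. It is a \emph{space} if it is invertible. A \emph{strict form} is a chain map with $u^t=u$ as chain maps. We use the following facts, for which see \cite[Theorems 2.6 and 3.5]{Bal00} (numbered 1.6 and 2.5 in the preprint) and \cite[Sections 2 and 3]{Sch17}.
\begin{itemize}
\item[(W1)] The cone of a form $u$ underlies a space $\partial u$ with coefficients in $I[1]$, well defined up to isometry. If $u$ is strict, the pairing on $\Cone(u)=P^\#\oplus P[1]$ vanishes on each summand and pairs the two summands by evaluation.
\item[(W2)] A space with coefficients in $I[1]$ has class zero in $W^1_Z(X,I)$ if and only if it is isometric to some $\partial u$.
\item[(W3)] A strict space $N$ has Witt class zero if it has a degreewise split, totally isotropic subcomplex $Q$ such that $N/Q\to Q^\#$ is a quasi-isomorphism.
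\end{itemize}
We call two forms $u$ and $u'$ \emph{equivalent} if $\partial u$ and $\partial u'$ are isometric and if, when $u$ and $u'$ are spaces, they also have the same class in $W^0_Z(X,I)$.

\section{The transfer morphism}

Let $\pi:Z\to X$ be finite and equivariant. The complex $\sHom_{\SO_X}(\pi_*\SO_Z,I)$, regarded on $Z$, is a dualizing complex $\pi^\flat I$ \cite[V.2.4]{Ha66}. It carries the involution $h\mapsto\sigma_Ih\sigma_Z$.

\begin{theo}\label{thm:transfer}
The functor $\pi_*:\Ch^b_c(Z)\to\Ch^b_c(X)$ underlies a non-singular exact dg form functor. Hence it induces maps $T_{Z/X}:GW^{[i]}(Z,\pi^\flat I)\to GW^{[i]}(X,I)$.
\end{theo}

\begin{proof}
Since $\pi$ is affine, $\pi_*$ preserves our condition on terms and computes $R\pi_*$. Thus it preserves quasi-isomorphisms and, as $\pi$ is finite, coherence of cohomology. Let $\xi:\pi_*\pi^\flat I\to I$ be evaluation at $1$. Composition with $\xi$ gives a natural map $\eta_N:\pi_*(N^\#)\to(\pi_*N)^\#$. If $N$ has coherent terms, this is locally the adjunction isomorphism $\Hom_B(-,\Hom_A(B,I))\cong\Hom_A(-,I)$. So $\eta_N$ is a quasi-isomorphism for all $N$.

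For $g:M\to N^\#$ put $T(g):=\eta_N\circ\pi_*g$. If $g$ has pairing $b$, then $T(g)$ has pairing $\xi b$. As $\sigma_Z(1)=1$, the map $\xi$ commutes with the involutions, and \eqref{eq:transpose} gives
\begin{equation}\label{eq:T}
T(g^t)=T(g)^t.
\end{equation}
For $g=\id_{N^\#}$ this reads $\eta_{N^\#}\circ\pi_*\can_N=\eta_N^\#\circ\can_{\pi_*N}$, which is the axiom for a form functor.
\end{proof}

On Witt groups the transfer is $v\mapsto T(v)$. By the description in (W1), $\partial T(v)$ is isometric to $T(\partial v)$.

\section{The middle $t$-structure and its heart}

From now on $\pi:Z\hookrightarrow X$ is an equivariant closed immersion with ideal sheaf $J$, and $\T:=\D^b_{c,Z}(X)$. For $n\in\Z$ put
\[ \U_n:=\{M\in\T\mid \cH^j(M)_x=0\text{ whenever }2j>\mu(x)+n\}. \]
These classes increase with $n$, are closed under extensions, and satisfy $\U_n[1]=\U_{n-2}$. Set $\T^{\le0}:=\U_0$ and $\T^{\ge0}:=\U_1^\#$, so that $\T^{\ge1}=\U_{-1}^\#$. The inclusions $\U_{-1}\subset\U_0\subset\U_1$ give
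\begin{equation}\label{eq:amplitude}
(\T^{\le0})^\#\subset\T^{\ge0}\qquad\text{and}\qquad(\T^{\ge1})^\#\subset\T^{\le0}.
\end{equation}

\begin{Prop}\label{prop:t}
The pair $(\T^{\le0},\T^{\ge0})$ is a $t$-structure on $\T$.
\end{Prop}

\begin{proof}
The axiom on shifts is clear. Let $M\in\U_0$ and $N\in\U_{-1}$, and put $C=M\otimes^L\sigma_*N$. The stalk $C_x$ has cohomology in degrees at most $\lfloor\mu(x)/2\rfloor+\lfloor(\mu(x)-1)/2\rfloor=\mu(x)-1$. By \eqref{eq:mu2}, $\Hom(C,E^j[-j])=\Hom(\cH^j(C),E^j)=0$ for all $j$. Hence $\Hom(M,N^\#)=\Hom(C,E)=0$.

It remains to show that every $M\ne0$ lies in $\T^{\le0}*\T^{\ge1}$, where $*$ denotes the associative operation of forming extensions \cite[1.3.9--10]{BBD82}. We use descending induction on the minimum $m$ of $\mu$ on the support of $M$. Put
\[ a=\lfloor m/2\rfloor,\qquad b=\lfloor(m-1)/2\rfloor,\qquad M_1=(\tau_{>a}M)^\#,\qquad M_2=(\tau_{>b}M_1)^\#. \]
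Since $\mu\ge m$ on the supports of $M$ and $M_1$, we have $\tau_{\le a}M\in\U_0$ and $\tau_{\le b}M_1\in\U_{-1}$. The two truncation triangles therefore give $M\in\T^{\le0}*\{M_2\}*\T^{\ge1}$. If $\mu(x)=m$, then $(M_1)_x$ has cohomology in degrees at most $m-a-1=b$, by \eqref{eq:mu1}. So $\mu>m$ on the support of $M_2$, and $M_2\in\T^{\le0}*\T^{\ge1}$ by induction. The same then holds for $M$.
\end{proof}

We write $\cA$, $\pH^j$ and $\ptau$ for the heart, cohomology functors and truncations of this $t$-structure. The same construction for $(Z,\pi^\flat I)$ gives a $t$-structure on $\D^b_c(Z)$, whose heart we call $\cB$. By adjunction, the codimension function of $\pi^\flat I$ is $\mu|_Z$. Since $\pi_*$ commutes with $\cH^j$ and $\#$, it preserves and detects the conditions ``$\le0$'' and ``$\ge0$''. It also detects isomorphisms.

\begin{Prop}\label{prop:heart}
The exact functor $\pi_*:\cB\to\cA$ is fully faithful, and its essential image is closed under subobjects and quotients. Every object of $\cA$ has a finite filtration with successive quotients in this image.
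\end{Prop}

\begin{proof}
Fix $r\in\Z$ with $2r\le\mu$ everywhere. For $B\in\cB$, the object $\tau_{<r}B$ lies in $\D^b_c(Z)^{\le-1}$ and so maps to $B$ by zero. Thus $\tau_{<r}B=0$.

Let $M\in\cA$ and $Q=\tau_{\ge r}L\pi^*M\in\D^b_c(Z)$. The fibre of $M\to\pi_*Q$ is an extension of $\pi_*\tau_{<r}L\pi^*M$ by $J\otimes^LM$. Both satisfy the vanishing condition that defines $\U_0$, so this fibre lies in $\T^{\le0}$. It follows that $\pi_*Q\in\T^{\le0}$, and that the induced map $e:M\to\pi_*\overline M$ is an epimorphism, where $\overline M=\pH^0(Q)$. For $B\in\cB$ we have
\[ \Hom(\overline M,B)=\Hom(Q,B)=\Hom(L\pi^*M,B)=\Hom(M,\pi_*B), \]
the composite being $g\mapsto\pi_*(g)e$.

If $M$ is a subobject of some $\pi_*B$, then the inclusion factors through $e$, so $e$ is invertible. This proves closure under subobjects. If $M=\pi_*B'$, then $\id_M=\pi_*(c)e$ for a map $c:\overline M\to B'$, which must be invertible too. The displayed bijection now shows that $\pi_*$ is fully faithful on $\cB$. Closure under quotients follows by exactness.

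Consequently the objects of $\cA$ which have a filtration as stated form a Serre subcategory. The objects of $\T$ all of whose $\pH^j$ lie in it form a triangulated subcategory containing the image of $\pi_*$. This is all of $\T$, because a coherent sheaf supported in $Z$ is killed by a power of $J$.
\end{proof}

We identify $\cB$ with its essential image. The \emph{height} $h(M)$ of $M\in\cA$ is the least length of a filtration with successive quotients in $\cB$. It does not increase on passing to a subquotient, and $h(M\oplus M')\le\max(h(M),h(M'))$.

\section{D\'evissage along a closed immersion}

\begin{theo}\label{thm:devissage}
For every $i\in\Z$, the map $D_{Z/X}:GW^{[i]}(Z,\pi^\flat I)\to GW^{[i]}_Z(X,I)$ induced by $\pi_*$ is an equivalence.
\end{theo}

\begin{proof}
Karoubi induction \cite[Lemma 6.4]{Sch17} says that a form functor as in Theorem \ref{thm:transfer} induces equivalences on all $GW^{[i]}$ once it induces isomorphisms on all $K$-groups and all Witt groups. Since $\D^b(\Coh_Z(X))\simeq\T$ \cite[1.15]{Ke99}, the map on $K$-groups is that of the inclusion $\Coh(Z)\subset\Coh_Z(X)$ \cite[1.9.8 and 1.11.7]{TT90}. It is an isomorphism by Quillen's d\'evissage \cite[Theorem 4]{Qui73}. The Witt groups are the subject of Theorem \ref{thm:witt}.
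\end{proof}

\begin{theo}\label{thm:witt}
For every $i\in\Z$, the transfer $W^i(Z,\pi^\flat I)\to W^i_Z(X,I)$ is bijective.
\end{theo}

We need three lemmas. The first is sublagrangian reduction for forms which may be degenerate.

\begin{lem}\label{lem:surgery}
Let $u:P\to P^\#$ be a form in $\T$, and let $f:S\to P$ satisfy $f^\#uf=0$. Then there are an equivalent form $u':P'\to P'^\#$ and exact triangles
\[ K\longrightarrow P^\#\xrightarrow{\,f^\#}S^\#\longrightarrow K[1],\qquad S\longrightarrow K\longrightarrow P'^\#\longrightarrow S[1] \]
such that the composite $S\to K\to P^\#$ is $uf$.
\end{lem}

\begin{proof}
After replacing $P$ by a quasi-isomorphic complex and averaging $u$ with its transpose, we may assume that $u$ is strict. After replacing $S$, we may assume that $f$ is a chain map and that $f^\#uf$ is null-homotopic. Thus $f^\#uf=g\iota$ for a chain map $g:C\to S^\#$, where $\iota:S\to C=\Cone(\id_S)$ is the inclusion. Add to $P$ the hyperbolic form on the contractible complex $C\oplus C^\#$, and replace $f$ by $(f,\iota,-\frac12g^t)$. The form induced on $S$ is now $g\iota-\frac12(g\iota+(g\iota)^t)=0$. Moreover $f$ is now a degreewise split injection, and $f^\#u:P\to S^\#$ is a degreewise split surjection, since it restricts to $\iota^\#$ on $C^\#$.

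Put $S^\perp=\ker(f^\#u)$, $P'=S^\perp/S$ and $K=(P/S)^\#$, and let $u'$ be the induced strict form on $P'$. The two triangles come from the degreewise split sequences
\[ 0\to K\to P^\#\to S^\#\to0,\qquad 0\to S^{\#\#}\to K\to P'^\#\to0, \]
the second being dual to $0\to P'\to P/S\to S^\#\to0$. Here the composite of $\can_S$ with $S^{\#\#}\to K\to P^\#$ is $(f^\#u)^t=uf$.

Consider the maps
\[ \Cone(u)\longleftarrow\Cone(u:S^\perp\to K)\longrightarrow\Cone(u'). \]
The left one is injective with cokernel $\Cone(\id_{S^\#})$. The right one is surjective with kernel $\Cone(\can_S)$. So both are quasi-isomorphisms. By (W1), the forms $\partial u$ and $\partial u'$ pull back to the same form, given by evaluating $K$ on $S^\perp$. Hence they are isometric.

Finally, suppose that $u$ and $u'$ are spaces. The diagonal copy of $S^\perp$ in $(P\oplus P',u\perp-u')$ is degreewise split and totally isotropic. The map $(P\oplus P')/S^\perp\to(S^\perp)^\#$ restricts to $-u':P'\to P'^\#$ and induces the identity on the quotient $S^\#$. It is therefore a quasi-isomorphism, and $[u]=[u']$ by (W3).
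\end{proof}

\begin{lem}\label{lem:truncate}
Every form $u:P\to P^\#$ is equivalent to a form $u':P'\to P'^\#$ such that $P'^\#\in\T^{\le0}$ and $\pH^0(P'^\#)$ is a quotient of $\pH^0(P^\#)$. If the cone of $u$ lies in $\cA$, then $P'^\#\in\cA$.
\end{lem}

\begin{proof}
Let $f:S\to P$ be dual to $P^\#\to\ptau_{\ge1}P^\#$. Then $S^\#\in\T^{\ge1}$, and $S\in\T^{\le0}$ by \eqref{eq:amplitude}. So $f^\#uf=0$, and Lemma \ref{lem:surgery} applies with $K=\ptau_{\le0}P^\#$. Its second triangle gives the first assertion. By \eqref{eq:amplitude} we then have $P'\in\T^{\ge0}$. If the common cone of $u$ and $u'$ lies in $\cA$, it follows that $P'^\#\in\T^{\ge0}$.
\end{proof}

\begin{lem}\label{lem:key}
Every form $u:P\to P^\#$ in $\T$ whose cone $N$ lies in $\cB$ is equivalent to $T(v)$ for a form $v$ in $\D^b_c(Z)$.
\end{lem}

\begin{proof}
Write $L=P^\#$, and let $P\xrightarrow{u}L\xrightarrow{\lambda}N\to P[1]$ be an exact triangle. By Lemma \ref{lem:truncate} we may assume that $L\in\cA$. We argue by induction on $n=h(L)$.

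Suppose that $n\ge2$. Choose $L_1\subset L$ with $L_1\in\cB$ and $h(L/L_1)\le n-1$, and put $R=L_1\cap\ker\lambda\in\cB$. The inclusion $R\to L$ can be written as $ur$ for some $r:R\to P$. By \eqref{eq:amplitude} we have $R^\#\in\T^{\ge0}$, so $r^\#:L\to R^\#$ factors through a map $\rho:L\to\pH^0(R^\#)$. The target of $\rho$ lies in $\cB$, because $\pi_*$ commutes with $\#$ and $\pH^0$. Put
\[ S=R\cap\ker\rho=\ker\big(L\longrightarrow L/L_1\oplus N\oplus\pH^0(R^\#)\big). \]
Then $h(L/S)\le n-1$. Let $f:S\to P$ be the restriction of $r$. The map $uf$ is the inclusion of $S$ in $L$, so $r^\#uf=0$ and hence $f^\#uf=0$.

Apply Lemma \ref{lem:surgery} to $f$. Since $S^\#\in\T^{\ge0}$, the first triangle shows that $\pH^0(K)\subset L$. The second shows that
\[ \pH^0(P'^\#)=\pH^0(K)/S\subset L/S. \]
Lemma \ref{lem:truncate} now gives an equivalent form whose target lies in $\cA$ and is a subquotient of $L/S$. This target has height at most $n-1$, and the induction hypothesis applies.

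Suppose that $n\le1$. By Proposition \ref{prop:heart} we may write $\lambda=\pi_*\lambda_0$ for a map $\lambda_0:L_0\to N_0$ in $\cB$. Let $w:P_0\to L_0$ be its fibre in $\D^b_c(Z)$. We may then identify $P$ with $\pi_*P_0$ and $u$ with $\pi_*w$. The isomorphism $\eta:\pi_*(P_0^\#)\to P^\#=\pi_*L_0$ shows that $P_0^\#\in\cB$. Hence $\eta^{-1}=\pi_*\alpha$ for some $\alpha:L_0\to P_0^\#$, and $u=T(\alpha w)$. By \eqref{eq:T}, the form $v=\frac12(\alpha w+(\alpha w)^t)$ also satisfies $T(v)=u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:witt}]
Since $I$ may be replaced by any shift, it suffices to prove surjectivity for $i=0$ and injectivity for $i=1$.

A space $u$ in $\T$ has zero cone, so it is equivalent to some $T(v)$ by Lemma \ref{lem:key}. The form $v$ is a space because $\pi_*$ detects isomorphisms. This proves surjectivity.

Now let $\psi:N\to N^\#[1]$ be a space on $Z$ whose transfer has class zero in $W^1_Z(X,I)$. Apply Lemma \ref{lem:truncate} on $Z$ to the dualizing complex $\pi^\flat I[1]$, whose codimension function is $\mu-1$. Without changing the class of $\psi$, we may thus assume that $N\cong N^\#[1]$ lies in the class $\U_{-1}$ of $(Z,\pi^\flat I)$. Then $N\in\U_0$ and $N^\#\cong N[-1]\in\U_1$, that is, $N\in\cB$.

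By (W2) we have $T(\psi)\cong\partial u$ for a form $u$ in $\T$, whose cone is therefore in $\cB$. Lemma \ref{lem:key} gives a form $v$ on $Z$ and an isometry $T(\psi)\cong T(\partial v)$. In particular the cone of $v$ lies in $\cB$. So the sources and targets of $\psi$ and $\partial v$ all lie in $\cB$, on which $\pi_*$ is fully faithful. The isometry therefore descends to an isometry $\psi\cong\partial v$, and $[\psi]=0$.
\end{proof}

\section{The d\'evissage for regular schemes}

Let $(X,\sigma_X)$ be regular, and let $\LC$ be a line bundle with an isomorphism $\sigma_\LC:\LC\to\sigma_*\LC$ satisfying $\sigma_*(\sigma_\LC)\sigma_\LC=\id$. Grothendieck--Witt spectra with coefficients in a line bundle are formed from bounded complexes of vector bundles. We assume that $X$ has finite Krull dimension and that every coherent sheaf is a quotient of a vector bundle, which holds if $X$ is separated. Both conditions are used implicitly in \cite[Section 6]{Xie20} to pass to the coherent theory.

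Let $Z\subset X$ be an invariant regular closed subscheme of pure codimension $d$. The line bundle $\omega_{Z/X}=\det(J/J^2)^{-1}$ carries an involution induced by $\sigma_X$.

\begin{theo}[{\cite[Theorem 6.1]{Xie20}}]\label{thm:regular}
For every $i\in\Z$, the transfer gives an equivalence
\[ GW^{[i-d]}\big(Z,\sigma_Z,(\omega_{Z/X}\otimes\LC,\sigma_{\omega_{Z/X}}\otimes\sigma_\LC)\big)\longrightarrow GW^{[i]}_Z\big(X,\sigma_X,(\LC,\sigma_\LC)\big). \]
\end{theo}

\begin{proof}
Let $\LC\to I$ be the Cousin resolution \cite[IV.2]{Ha66}. It is functorial, so $\sigma_\LC$ extends to an involution of $I$. The complex $I$ is dualizing with $\mu(x)=\dim\SO_{X,x}$, and it may be taken as the complex $E$ of Section 2. Since $\mu\ge d$ on $Z$, the complex $\pi^\flat I$ vanishes in degrees below $d$ by \eqref{eq:mu2}.

By the fundamental local isomorphism \cite[III.7.2]{Ha66}, the only non-zero cohomology sheaf of $\pi^\flat I$ is $\cH^d(\pi^\flat I)\cong\omega_{Z/X}\otimes\LC$. This isomorphism is independent of the choice of local equations for $Z$, so it commutes with the involutions. The inclusion of the cycles of degree $d$ is thus an equivariant quasi-isomorphism $(\omega_{Z/X}\otimes\LC)[-d]\to\pi^\flat I$.

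This map and $\LC\to I$ turn the inclusions of complexes of vector bundles into $\Ch^b_c(Z)$ and $\Ch^b_{c,Z}(X)$ into form functors. Both are derived equivalences by our hypotheses, so they induce equivalences on Grothendieck--Witt spectra \cite[Theorem 6.5]{Sch17}. Now apply Theorem \ref{thm:devissage}.
\end{proof}

\end{document}
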